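\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
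\newtheorem{prob}[theorem]{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Jordan blocks on Weyl modules]{Jordan blocks on Weyl modules and conjugacy in reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20G05}


\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p > 0$, and let $u \in G$ be unipotent. We show that the number of Jordan blocks of $u$ of size prime to $p$ on a Weyl module is a polynomial in the highest weight, when that weight is sufficiently divisible and dominant. The leading form of this polynomial generates the Springer representation of $u$. It follows that a single Weyl module separates all unipotent classes of $G$. In characteristic two, where Steinberg's conjugacy conjecture is known to fail for irreducible modules, we prove it for Weyl modules, for all elements of all simply connected semisimple groups and all groups of classical type.
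\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive algebraic group over an algebraically closed field $K$ of characteristic $p > 0$. We call two elements of $G$ \emph{similar} on a finite-dimensional rational $G$-module $M$ if they have the same Jordan normal form on $M$.

In 1966 Steinberg conjectured that two elements of a semisimple group are conjugate if they are similar on every irreducible module \cite[Problem (4)]{SteICM}. He proved this for semisimple elements \cite[6.6]{SteReg} and in characteristic zero \cite[Theorem 3]{SteConj}. In general the conjecture is false. Korhonen \cite{KorSt} found two non-conjugate unipotent elements of $\Sp_{10}(K)$, with $p = 2$, which are similar on every irreducible module.

The irreducible modules of characteristic zero have two other standard analogues in characteristic $p$, the indecomposable tilting modules and the Weyl modules. Korhonen observed that his two elements are also similar on every tilting module. This leaves the following form of Steinberg's problem.

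\begin{prob}\label{prob:main}
Suppose that $a, a' \in G$ are similar on every Weyl module. Are $a$ and $a'$ conjugate in $G$?
\end{prob}

We have not seen the problem stated in this form. The weaker assertion in which all rational modules are allowed is \cite[Conjecture 1.3]{KorSt}, and it was left open there even for the two elements of $\Sp_{10}(K)$.

The earlier positive results for unipotent elements in characteristic $p$ are proven case by case, using modules of small dimension. For exceptional groups, Lawther's tables \cite{Lawther} separate most pairs of classes. After the further computations in \cite{KorSt}, there remain six pairs in types $E_7$ and $E_8$, all with $p = 2$, for which no separating irreducible module is known. For symplectic and orthogonal groups with $p = 2$, a unipotent class depends on more than the Jordan normal form on the natural module \cite{Hesselink}, and the next smallest irreducible modules detect only part of the missing information \cite{KorHes}.

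In this paper we solve Problem \ref{prob:main} for unipotent elements in every characteristic, and for all elements of simply connected groups in characteristic two. We do so by letting the highest weight go to infinity.

To state the results, let $T$ be a maximal torus of $G$, with character group $X(T)$ and Weyl group $W$. For a dominant weight $\lambda$, let $H^0(\lambda)$ be the induced module of highest weight $\lambda$. These modules are the duals of the Weyl modules. For a unipotent element $u \in G$, let $\cB_u$ be the variety of Borel subgroups containing $u$, and let $E_u$ be the irreducible $W$-module that the Springer correspondence attaches to $u$ and the trivial local system (Theorem \ref{thm:springer}). Finally, set
$$n_u(M) = \text{the number of Jordan blocks of $u$ on $M$ of size prime to $p$.}$$
Our first main result, proven in Section \ref{section:unipotent}, recovers $E_u$ from these numbers.

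\begin{mainthm}\label{thm:A}
Let $u \in G$ be unipotent, and let $q$ be a power of $p$ with $u^q = 1$. There is a polynomial function $P_u$ on $X(T) \otimes \Q$ with the following properties:
\begin{enumerate}[\normalfont (i)]
\item $n_u(H^0(\lambda)) = P_u(\lambda)$ for all sufficiently dominant $\lambda \in qX(T)$.
\item The degree of $P_u$ is $\dim \cB_u$.
\item The leading form of $P_u$ generates an irreducible $W$-module isomorphic to $E_u$.
\end{enumerate}
\end{mainthm}

Since $E_u$ determines the class of $u$, we obtain a strong answer to Problem \ref{prob:main} in the unipotent case. One module and one integer are enough.

\begin{mainthm}\label{thm:B}
There is a Weyl module $M$ for $G$ such that two unipotent elements $u, u' \in G$ are conjugate if and only if $n_u(M) = n_{u'}(M)$.
\end{mainthm}

Theorems \ref{thm:A} and \ref{thm:B} hold for every $p$ and every isogeny type, and their proofs involve no case analysis. Our last main result, proven in Sections \ref{section:levi} and \ref{section:exceptional}, treats arbitrary elements in the characteristic where Steinberg's conjecture is known to fail.

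\begin{mainthm}\label{thm:C}
Let $p = 2$. Suppose that $G$ is semisimple and simply connected, or that all simple factors of $G$ are of classical type. Then two elements of $G$ are conjugate if and only if they are similar on every Weyl module.
\end{mainthm}

\begin{remark}
We do not settle Problem \ref{prob:main} in full. For odd $p$ we treat only unipotent elements; Remark \ref{remark:odd} shows where the argument for other elements breaks down. For $p = 2$ and groups not covered by Theorem \ref{thm:C}, we treat the elements whose semisimple part has a Levi subgroup as its connected centralizer (Proposition \ref{prop:levi}). We also give no bound for the highest weight in Theorem \ref{thm:B}.
\end{remark}

The proof of Theorem \ref{thm:A} expresses $n_u(H^0(\lambda))$ as the Hilbert polynomial of a coherent sheaf on the quotient of the flag variety by $\langle u \rangle$. The principle that multiplicities of indecomposable summands are Hilbert functions governed by fixed point loci is not new; see Borne \cite{Borne}, Bleher and Chinburg \cite{BleherChinburg}, and Symonds \cite[Section 3]{Symonds}. Polynomial models of Springer representations go back to Joseph \cite{Joseph}, and they occur for modular Lie algebras in \cite{BMR}. For Theorem \ref{thm:C} we also use that $n_u$ is multiplicative on tensor products when $p = 2$. We deduce this from a lemma of Korhonen \cite{KorHes}. The practice of discarding summands of dimension divisible by $p$ goes back to Benson and Carlson \cite{BensonCarlson}.

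\section{Notation}\label{section:notation}

For algebraic groups we follow \cite{Jantzen}. Thus $B \supset T$ is the Borel subgroup corresponding to the negative roots, $\cB = G/B$, and $H^0(\lambda) = H^0(\cB, \cL(\lambda))$. The Weyl module of highest weight $\lambda$ is $V(\lambda) = H^0(-w_0\lambda)^*$. Two elements are therefore similar on all Weyl modules if and only if they are similar on all $H^0(\lambda)$. The sum of the positive roots is $2\rho$, and the fundamental weights $\varpi_i$ are numbered as in Bourbaki. We identify $\cB_u$ with the fixed point set of $u$ on $\cB$.

A statement holds for \emph{sufficiently dominant} $\lambda$, written $\lambda \gg 0$, if there is an integer $N$ such that it holds whenever $\langle \lambda, \alpha^\vee \rangle \geq N$ for all simple roots $\alpha$. For any $N$, such weights in $qX(T)$ are Zariski dense in $X(T) \otimes \Q$. The \emph{leading form} of a polynomial is its homogeneous part of highest degree.

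Let $u$ be an automorphism of $p$-power order of a $K$-vector space $M$, and write $X = u - 1$. We define
$$\Phi_d(M) = \frac{\Ker X \cap \im X^{d-1}}{\Ker X \cap \im X^{d}}, \qquad \Phi(M) = \bigoplus_{p \nmid d} \Phi_d(M).$$
If $M$ is finite-dimensional, then $\dim \Phi_d(M)$ is the number of Jordan blocks of size $d$, so $n_u(M) = \dim \Phi(M)$. The same formulas define $\Phi(\cM)$ for a quasi-coherent sheaf $\cM$ with an automorphism $u$ of $p$-power order. We write $V_d$ for a single Jordan block of size $d$.

For a reduced diagonalizable group $S$, let $R(S)$ be its representation ring, with basis $e^\chi$ for $\chi \in X(S)$. For $s \in S$, evaluation of characters gives a ring homomorphism $R(S) \to K$, written $\delta \mapsto \delta(s)$. If $S$ acts on a variety $Y$, then $G_0^S(Y)$ is the Grothendieck group of $S$-equivariant coherent sheaves on $Y$. We write $\chi^S(Y, -)$ for the alternating sum of the characters of the cohomology groups.

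\section{Preliminaries}

This section collects the elementary facts about $\Phi$ and the two published theorems on which the proofs rest.

\begin{lemma}\label{lemma:vanish}
Let $u$ be an automorphism of $p$-power order of a vector space $M$. If there is a linear map $f: M \to M$ with $ufu^{-1} = f + 1$, then $\Phi(M) = 0$.
\end{lemma}

\begin{proof}
Set $D = u^{-1}f$. Then $XD - DX = 1$, and hence $X^dD - DX^d = dX^{d-1}$. Let $v \in \Ker X \cap \im X^{d-1}$, say $v = X^{d-1}w$. Then $X^dw = 0$, so $X^dDw = dv$. If $p \nmid d$, this shows that $v \in \im X^d$.
\end{proof}

\begin{lemma}\label{lemma:char2}
Let $p = 2$, and let $M$ and $N$ be finite-dimensional modules for a cyclic $2$-group $\langle u \rangle$. Then:
\begin{enumerate}[\normalfont (i)]
\item $n_u(M) \equiv \dim M \pmod 2$.
\item $n_u(M \otimes N) = n_u(M) n_u(N)$.
\item If $N$ is a submodule of codimension one in $M$, then $n_u(N) = n_u(M) \pm 1$.
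\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. In (iii), the Jordan normal form on $N$ is obtained from that on $M$ by shortening one block by one \cite[Lemma 3.3]{KorHes}.

For (ii) we may take $M = V_c$ and $N = V_d$. If $c$ and $d$ are odd, then $V_c \otimes V_d$ has exactly one block of odd size \cite[Lemma 4.3]{KorHes}. If $c$ is even, identify $V_c$ with $K[x]/(x-1)^c$, where $u$ acts as multiplication by $x$. The map $f = x\frac{d}{dx}$ is well defined and satisfies $ufu^{-1} = f + 1$. The same identity holds for $f \otimes 1$ on $V_c \otimes V_d$, so $n_u(V_c \otimes V_d) = 0$ by Lemma \ref{lemma:vanish}.
\end{proof}

\begin{lemma}\label{lemma:ss}
If $a, a' \in G$ are similar on every Weyl module, then their semisimple parts are conjugate.
\end{lemma}

\begin{proof}
We argue as in \cite[6.6]{SteReg}. Conjugate both semisimple parts into $T$. They have the same trace on every Weyl module. The characters of the Weyl modules span $K[T]^W$, and this algebra separates the $W$-orbits on $T$.
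\end{proof}

In the next theorem, homology is taken with coefficients in $\Q_\ell$ for a prime $\ell \neq p$. Since all irreducible $W$-modules are defined over $\Q$, we do not distinguish between such a module and its extension to $\Q_\ell$.

\begin{theorem}[{\cite[2.2(a), 2.4(a)]{LusztigStrata}}]\label{thm:springer}
Let $u \in G$ be unipotent and $e = \dim \cB_u$. The image of $H_{2e}(\cB_u) \to H_{2e}(\cB)$ is an irreducible $W$-submodule, isomorphic to the Springer representation $E_u$. If $u'$ is unipotent and $E_{u} \cong E_{u'}$, then $u$ and $u'$ are conjugate.
\end{theorem}

The action of $W$ on $H^*(\cB)$ here is the classical one, see \cite[\S 5]{Shoji}. That is, $\lambda \mapsto c_1(\cL(\lambda))$ induces a $W$-equivariant surjection from the symmetric algebra of $X(T) \otimes \Q_\ell$ onto $H^*(\cB)$. Dually, the map
\begin{equation}\label{eq:borel}
z \longmapsto \Big( \lambda \mapsto \frac{1}{e!} \int_z c_1(\cL(\lambda))^e \Big)
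\end{equation}
is a $W$-equivariant embedding of $H_{2e}(\cB)$ into the space of polynomial functions of degree $e$ on $X(T) \otimes \Q_\ell$.

The second result is Thomason's concentration theorem, for the prime ideal of $R(S)$ that is the kernel of evaluation at $s$.

\begin{theorem}[{\cite[Th\'eor\`eme 2.1]{Thomason}}]\label{thm:thomason}
Let a reduced diagonalizable group $S$ act on a projective variety $Y$, and let $s \in S$. For each $\xi \in G_0^S(Y)$ there is $\delta \in R(S)$ with $\delta(s) \neq 0$ such that $\delta\xi$ lies in the image of $G_0^S(Y^s) \to G_0^S(Y)$.
\end{theorem}

\section{Unipotent elements}\label{section:unipotent}

We now prove Theorems \ref{thm:A} and \ref{thm:B}. Fix a unipotent element $u \in G$ and a power $q$ of $p$ with $u^q = 1$. Set $C = \langle u \rangle$, and let $\pi: \cB \to Y = \cB/C$ be the quotient map. Then $Y$ is a projective variety, and $\pi$ is finite and surjective. The element $u$ acts $\cO_Y$-linearly on $\cA = \pi_*\cO_{\cB}$, so
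$$\cF = \Phi(\cA)$$
is a coherent sheaf on $Y$. For $\lambda \in qX(T)$, set $\cN_\lambda = (\pi_*\cL(\lambda))^C$.

\begin{lemma}\label{lemma:descent}
For $\lambda, \lambda' \in qX(T)$, the sheaf $\cN_\lambda$ is invertible, and
$$\pi^*\cN_\lambda \cong \cL(\lambda), \qquad \cN_{\lambda + \lambda'} \cong \cN_\lambda \otimes \cN_{\lambda'}, \qquad \pi_*\cL(\lambda) \cong \cA \otimes \cN_\lambda,$$
where $u$ acts on $\cA \otimes \cN_\lambda$ through the first factor. Moreover $\cN_{2q\rho}$ is ample, and $\cN_\lambda$ is nef if $\lambda$ is dominant.
\end{lemma}

\begin{proof}
Write $\lambda = q\mu$. Each $C$-orbit in $\cB$ has a $C$-stable affine open neighbourhood on which $\cL(\mu)$ has a generator $\sigma$. Then $\prod_{i=0}^{q-1} u^i\sigma$ is a $C$-invariant generator of $\cL(\lambda)$, and it freely generates $\cN_\lambda$ over $\cO_Y$. This gives the three isomorphisms. Ampleness and nefness can be tested after pulling back along the finite surjection $\pi$.
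\end{proof}

\begin{lemma}\label{lemma:sections}
Let $\cM$ be a coherent sheaf on $Y$ with an $\cO_Y$-linear action of $C$. For $\lambda \gg 0$ in $qX(T)$, the sheaf $\Phi(\cM) \otimes \cN_\lambda$ has no higher cohomology, and there is a natural isomorphism
$$\Phi(H^0(Y, \cM \otimes \cN_\lambda)) \cong H^0(Y, \Phi(\cM) \otimes \cN_\lambda).$$
\end{lemma}

\begin{proof}
Consider the subsheaves $\cK_d = \Ker X^d$ and $\cJ_d = X^{d-1}\cK_d = \Ker X \cap \im X^{d-1}$ of $\cM$. For $1 \leq d \leq q$ we have exact sequences
$$0 \to \cK_{d-1} \to \cK_d \xrightarrow{X^{d-1}} \cJ_d \to 0, \qquad 0 \to \cJ_{d+1} \to \cJ_d \to \Phi_d(\cM) \to 0.$$
Fujita's vanishing theorem \cite{Fujita} holds in every characteristic. It says that once a coherent sheaf on a projective variety has been twisted by a high enough power of an ample line bundle, all its further twists by nef line bundles have no higher cohomology. By Lemma \ref{lemma:descent}, it follows that for $\lambda \gg 0$ none of the finitely many sheaves above has higher cohomology after twisting by $\cN_\lambda$.

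The twisted sequences are then exact on global sections. The first identifies $H^0(Y, \cJ_d \otimes \cN_\lambda)$ with the subspace $\Ker X \cap \im X^{d-1}$ of $H^0(Y, \cM \otimes \cN_\lambda)$, and the second gives the isomorphism.
\end{proof}

The next lemma is what brings in the Springer fibre.

\begin{lemma}\label{lemma:support}
The support of $\cF$ is exactly $\pi(\cB_u)$.
\end{lemma}

\begin{proof}
Let $x \in \cB$. Since $\Phi$ commutes with localization, the stalk of $\cF$ at $\pi(x)$ is $\Phi(A)$, where $A$ is the semilocal ring of $\cB$ at the orbit $Cx$.

Suppose that $u$ fixes $x$. Then every function in $XA$ vanishes at $x$. Hence the constant function $1$ has non-zero image in $\Phi_1(A)$.

Suppose that $u$ does not fix $x$. The stabilizer of $x$ is then contained in $C' = \langle u^p \rangle$, so $Cx$ is the union of $p$ distinct $C'$-orbits. Choose $g \in A$ with value $1$ on $C'x$ and value $0$ on the rest of $Cx$. After replacing $g$ by $\prod_{c \in C'} cg$, we may assume that $g$ is $C'$-invariant. The function $b = \sum_{i=0}^{p-1} u^ig$ is $C$-invariant and has value $1$ on $Cx$, so it is a unit of $A$. Now
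$$f = -b^{-1} \sum_{i=0}^{p-1} i\, u^i g$$
satisfies $uf = f + 1$. Applying Lemma \ref{lemma:vanish} to multiplication by $f$, we get $\Phi(A) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $\lambda \in qX(T)$, define
\begin{equation}\label{eq:defP}
P_u(\lambda) = \chi(Y, \cF \otimes \cN_\lambda).
\end{equation}
We have $H^0(\lambda) = H^0(Y, \cA \otimes \cN_\lambda)$ by Lemma \ref{lemma:descent}, so (i) is Lemma \ref{lemma:sections} with $\cM = \cA$.

Let $e = \dim \cB_u$. Since $u$ fixes $\cB_u$ pointwise, $\pi$ is injective on $\cB_u$. By Lemma \ref{lemma:support}, the $e$-dimensional components of the support of $\cF$ are therefore the $\pi(Z)$, where $Z$ runs over the $e$-dimensional components of $\cB_u$. Let $l_Z > 0$ be the length of $\cF$ at the generic point of $\pi(Z)$. By Snapper's theorem \cite[Chapter I]{Kleiman}, the function \eqref{eq:defP} is a polynomial of degree at most $e$, and its part of degree $e$ is
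$$\frac{1}{e!} \sum_Z l_Z \, \big(\cN_\lambda^{e} \cdot \pi(Z)\big).$$
By the projection formula, this equals
\begin{equation}\label{eq:leading}
\frac{1}{e!} \sum_Z m_Z \int_Z c_1(\cL(\lambda))^e, \qquad \text{where } m_Z = \frac{l_Z}{[K(Z) : K(\pi(Z))]} > 0.
\end{equation}
Every term of \eqref{eq:leading} is positive when $\cL(\lambda)$ is ample. Thus \eqref{eq:leading} is non-zero, which proves (ii).

Finally, \eqref{eq:leading} is the image under \eqref{eq:borel} of the class $\sum_Z m_Z [Z]$. This class is a non-zero element of the irreducible submodule of Theorem \ref{thm:springer}, so it generates that submodule. This proves (iii).
\end{proof}

\begin{cor}\label{cor:independent}
If $u_1, \ldots, u_r \in G$ are pairwise non-conjugate unipotent elements, then the leading forms of $P_{u_1}, \ldots, P_{u_r}$ are linearly independent.
\end{cor}

\begin{proof}
They generate pairwise non-isomorphic irreducible $W$-modules, by Theorems \ref{thm:A} and \ref{thm:springer}.
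\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
There are finitely many unipotent classes in $G$ \cite{LusztigFinite}. Let $u_1, \ldots, u_r$ be representatives, and let $q$ be the largest of their orders. By Corollary \ref{cor:independent}, the polynomial $\prod_{i < j} (P_{u_i} - P_{u_j})$ is non-zero. Hence there is $\lambda \gg 0$ in $qX(T)$ at which it does not vanish. The integers $n_{u_i}(H^0(\lambda))$ are then distinct, and we take $M = H^0(\lambda)^*$.
\end{proof}

\begin{example}
Let $G = \SL_2(K)$ and $q = p$. The identity acts on $H^0(pm\varpi_1)$ with $pm + 1$ blocks of size $1$. A unipotent element $u \neq 1$ acts with $m$ blocks of size $p$ and one block of size $1$. The leading forms are thus $pm$ and $1$, which span the sign representation and the trivial representation of $W$.
\end{example}

\begin{example}
Let $G = \Sp_{10}(K)$ with $p = 2$. The two elements $u, u'$ of \cite{KorSt} both have Jordan blocks of sizes $2, 2, 6$ on the natural module. Their centralizers have dimensions $11$ and $13$ \cite{Hesselink}. Since $\dim C_G(u) = \rank G + 2 \dim \cB_u$ (see \cite[2.4]{LusztigStrata}), the Springer fibres have dimensions $3$ and $4$. By \eqref{eq:leading}, the number of odd Jordan blocks on $H^0(8m\rho)$ grows like $m^3$ for one element and like $m^4$ for the other, although the two are similar on every composition factor of this module.
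\end{example}

\section{Semisimple parts with Levi centralizer}\label{section:levi}

\emph{From now on $p = 2$}, except in Remark \ref{remark:odd}. In this section $G$ is any connected reductive group, and we prove the following result.

\begin{prop}\label{prop:levi}
Let $s \in G$ be a semisimple element such that $H = C_G(s)^\circ$ is a Levi subgroup of $G$. Let $u, u' \in C_G(s)$ be unipotent. If $su$ and $su'$ are similar on every Weyl module, then $u$ and $u'$ are conjugate in $C_G(s)$.
\end{prop}

Recall that all unipotent elements of $C_G(s)$ lie in $H$. We may assume that $H$ is a standard Levi subgroup. Let $S \leq T$ be the centre of $H$ with its reduced structure, so $s \in S$. Let $U$ be the subgroup generated by the positive root groups not contained in $H$. Then $H$ acts on $K[U]$ by conjugation, and the $S$-weight spaces $K[U]_\chi$ are finite-dimensional $H$-modules. For a unipotent element $u \in H$, define the formal series
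$$f_u = \sum_{\chi \in X(S)} n_u(K[U]_\chi) e^\chi.$$
Formal series of this kind form an $R(S)$-module containing $R(S)$. Fix a power $q$ of $2$ that is divisible by the order of every unipotent element of $G$, and write $P_u^H$ for the polynomial \eqref{eq:defP} of the group $H$.

We will need to evaluate characters at $s$ in characteristic zero. The group $\Gamma = \{\chi(s) : \chi \in X(S)\} \leq K^\times$ is the product of a free abelian group of finite rank and a cyclic group $\langle \gamma \rangle$ of odd order $m$. Choose an injective homomorphism $\iota: \Gamma \to \C^\times$ that maps a basis of the free part to algebraically independent numbers. Let $\delta \mapsto \delta(\tilde s)$ be the ring homomorphism $R(S) \to \C$ given by $e^\chi \mapsto \iota(\chi(s))$. The kernel of $\Z[\Gamma] \to \C$ is generated by the $m$th cyclotomic polynomial in $\gamma$, and this generator maps to zero in $K$. Hence
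\begin{equation}\label{eq:lift}
\delta(s) \neq 0 \quad \text{implies} \quad \delta(\tilde s) \neq 0.
\end{equation}

Now fix a unipotent element $u \in H$, and keep the notation of Section \ref{section:unipotent}. Since $S$ commutes with $u$, it acts on $Y$, and the sheaves $\cF$ and $\cN_\lambda$ are $S$-equivariant.

The connected components of $\cB^s$ are the $H$-orbits $D = Hw_DB/B$, with $w_D \in N_G(T)$. The group $S$ acts trivially on $D$, and it acts on the fibres of $\cL(\lambda)|_D$ with weight $w_D\lambda$. One of the components is $D_0 = HB/B$, the flag variety of $H$.

The set $Y^s$ is the disjoint union of the $\pi(D)$. Indeed, if $s$ fixes $\pi(x)$, then $s^q$ fixes $x$. The elements $s$ and $s^q$ are annihilated by the same characters of $T$, so they generate the same closed subgroup, and $s$ fixes $x$.

By Theorem \ref{thm:thomason}, there are $\delta \in R(S)$ and $\kappa_D \in G_0^S(\pi(D))$ such that
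\begin{equation}\label{eq:concentrate}
\delta \cdot [\cF] = \sum_D \kappa_D \ \text{ in } G_0^S(Y), \qquad \delta(s) \neq 0.
\end{equation}
As $S$ acts trivially on $\pi(D)$, Snapper's theorem gives
$$\chi^S(\pi(D), \kappa_D \otimes \cN_\lambda) = e^{w_D\lambda} Q_D(\lambda),$$
where $Q_D$ is a polynomial function on $qX(T)$ with values in $R(S)$. Twisting \eqref{eq:concentrate} by $\cN_\lambda$ and using Lemma \ref{lemma:sections}, we find that for $\lambda \gg 0$ in $qX(T)$,
\begin{equation}\label{eq:trace}
\delta \cdot \ch \Phi(H^0(\lambda)) = \sum_D e^{w_D\lambda} Q_D(\lambda).
\end{equation}

\begin{lemma}\label{lemma:local}
For any choice of $\delta$ and $\kappa_D$ in \eqref{eq:concentrate}, the following hold:
\begin{enumerate}[\normalfont (i)]
\item $Q_{D_0}(\lambda) = \delta f_u \cdot P_u^H(\lambda)$ for all $\lambda \in qX(T)$.
\item $\delta f_u \in R(S)$, and the complex number $h(u) = (\delta f_u)(\tilde s)/\delta(\tilde s)$ is non-zero.
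\item $h(u)$ depends only on the $H$-class of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action map $U \times D_0 \to \cB$ is an $H$-equivariant open immersion. Its image $\Omega$ meets $\cB^s$ only in $D_0$, because $s$ has no non-trivial fixed point on $U$. Let $Y_0 = \Omega/C$, an open subset of $Y$, and let $\varphi: Y_0 \to D_0/C$ be the affine morphism induced by the projection. Write $\cA^H$ and $\cN^H_\lambda$ for the sheaves on $D_0/C$ obtained by applying Section \ref{section:unipotent} to $H$.

Let $\cM$ be an $S$-equivariant coherent sheaf on $Y_0$. Then $\varphi_*\cM$ is locally generated by finitely many weight vectors over $\varphi_*\cO_{Y_0} \subseteq K[U] \otimes \cA^H$. Since each $K[U]_\chi$ is finite-dimensional, each weight summand of $\varphi_*\cM$ is coherent on the projective variety $D_0/C$. Thus $\chi^S(Y_0, -)$ is a well-defined $R(S)$-linear map from $G_0^S(Y_0)$ to formal series. Restricting \eqref{eq:concentrate} to $Y_0$ gives
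\begin{equation}\label{eq:open}
\delta \cdot \chi^S(Y_0, \cF \otimes \cN_\lambda) = e^\lambda Q_{D_0}(\lambda).
\end{equation}

The restriction of $\cL(\lambda)$ to $\Omega$ is the pullback of its restriction to $D_0$, and $\varphi_*$ is exact. Hence
$$\varphi_*\big((\cF \otimes \cN_\lambda)|_{Y_0}\big) \cong \bigoplus_{\chi} \Phi(K[U]_\chi \otimes \cA^H) \otimes \cN_\lambda^H,$$
where the summand indexed by $\chi$ has weight $\chi + \lambda$. Fix $\chi$. For $\lambda \gg 0$, Lemmas \ref{lemma:sections} and \ref{lemma:char2} (ii) show that the Euler characteristic of this summand is
$$n_u\big(K[U]_\chi \otimes H^0(D_0, \cL(\lambda))\big) = n_u(K[U]_\chi) P_u^H(\lambda).$$
The Euler characteristic is a polynomial in $\lambda$, so it equals $n_u(K[U]_\chi) P_u^H(\lambda)$ for all $\lambda \in qX(T)$. Therefore $\chi^S(Y_0, \cF \otimes \cN_\lambda) = e^\lambda f_u P_u^H(\lambda)$, and (i) follows from \eqref{eq:open}.

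Taking $\lambda$ with $P_u^H(\lambda) \neq 0$ in (i), we see that $\delta f_u$ has finitely many terms, so it lies in $R(S)$. Let $\varepsilon = \prod_\alpha (1 - e^{-\alpha})$, where $\alpha$ runs over the roots of $U$. Then $\varepsilon \cdot \ch K[U] = 1$. By Lemma \ref{lemma:char2} (i), the coefficients of $f_u$ and $\ch K[U]$ agree modulo $2$, so
$$\varepsilon \cdot \delta f_u \equiv \delta \pmod{2R(S)}.$$
Evaluating at $s$ in the field $K$ gives $(\delta f_u)(s) \neq 0$. Now (ii) follows from \eqref{eq:lift}.

For (iii), note that $f_u$ depends only on the $H$-class of $u$. If $\delta'$ is another choice for $\delta$, then $\delta' \cdot (\delta f_u) = \delta \cdot (\delta' f_u)$ in $R(S)$, so both choices give the same value of $h(u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:levi}]
Set $t_u(\lambda) = (\ch \Phi(H^0(\lambda)))(\tilde s)$. This is the sum of $\iota(c)$ over the Jordan blocks of $su$ on $H^0(\lambda)$ of odd size, where $c$ is the eigenvalue of the block. By hypothesis $t_u = t_{u'}$.

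By \eqref{eq:trace}, for $\lambda \gg 0$ in $qX(T)$ we have
$$t_u(\lambda) = \sum_D \iota\big(\lambda(w_D^{-1} s w_D)\big) \, \frac{Q_D(\lambda)(\tilde s)}{\delta(\tilde s)}.$$
This is a combination of characters of the lattice $qX(T)$ with polynomial coefficients. In such an expression, the total coefficient of each character is determined by the values at $\lambda \gg 0$, as one sees by applying difference operators.

We compute the coefficient of $\lambda \mapsto \iota(\lambda(s))$. Since $c \mapsto c^q$ is injective on $K^\times$, a component $D$ contributes to it if and only if $w_D$ centralizes $s$. These are the components $gD_0$ with $g \in C_G(s)/H$. They are distinct for distinct cosets, because $C_B(s)$ is connected.

Translation by $g^{-1}$ preserves $\cL(\lambda)$, normalizes $S$ and commutes with $s$. It turns \eqref{eq:concentrate} into a relation of the same kind for $u^g = g^{-1}ug$, and it takes $gD_0$ to $D_0$. By Lemma \ref{lemma:local}, the coefficient in question is therefore
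\begin{equation}\label{eq:coefficient}
\sum_{g \in C_G(s)/H} h(u^g) P^H_{u^g}(\lambda).
\end{equation}
Conjugation by $g$ is an automorphism of $H$, so by Theorem \ref{thm:A} (ii) all the polynomials $P^H_{u^g}$ have the same degree. Terms belonging to the same $H$-class are equal, and all $h(u^g)$ are non-zero. By Corollary \ref{cor:independent} for $H$, the leading form of \eqref{eq:coefficient} thus determines the set of $H$-classes of the elements $u^g$. As $t_u = t_{u'}$, we conclude that $u'$ is $H$-conjugate to some $u^g$.
\end{proof}

\begin{remark}\label{remark:odd}
Lemma \ref{lemma:local} (ii) has no direct analogue for odd $p$. Let $G = \SL_3(K)$ and $s = \operatorname{diag}(-1,-1,1)$, and let $u \neq 1$ be unipotent in $H \cong \GL_2(K)$. Then $K[U]$ is the symmetric algebra of $V_2$. Writing $t$ for the weight of its generators, we have $f_u = (1 + t + \cdots + t^{p-2})/(1 - t^p)$. This vanishes at $t = -1$.
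\end{remark}

\section{The remaining elements of exceptional groups}\label{section:exceptional}

In this section we finish the proof of Theorem \ref{thm:C}. Only a few centralizers are not covered by Proposition \ref{prop:levi}, and for these we use small Weyl modules.

Let $s \in T$ and $H = C_G(s)^\circ$. Let $L = C_G(Z(H)^\circ)$ be the smallest Levi subgroup containing $H$, and let $L_0$ be a simple factor of $L$. The roots of $L_0$ that belong to $H$ form a subsystem of full rank. By Borel--de Siebenthal theory (see \cite{Bonnafe}), this subsystem is obtained by deleting one node from the extended Dynkin diagram of $L_0$. The label of that node is the order of the automorphism of $L_0$ induced by $s$, which is odd. Hence $H = L$ unless $L$ has a factor $L_0$ as in Table \ref{table:cases}.

\begin{table}[ht]
\centering
\caption{Centralizers that are not Levi subgroups, for $p = 2$ and $G$ simple.}\label{table:cases}
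\begin{tabular}{| c | l | l |}
\hline
$L_0$ & Type of $H \cap L_0$ & Possibilities for $G$ \\ \hline
$G_2$ & $A_2$ & $G_2$ \\
$F_4$ & $A_2\tilde{A}_2$ & $F_4$ \\
$E_6$ & $A_2A_2A_2$ & $E_6$, $E_7$, $E_8$ \\
$E_7$ & $A_2A_5$ & $E_7$, $E_8$ \\
$E_8$ & $A_8$, \ $E_6A_2$, \ $A_4A_4$ & $E_8$ \\ \hline
\end{tabular}
\end{table}

We will freely use the standard restrictions of the minimal and adjoint modules to these subgroups, which can be read off from the weights. A unipotent element of $H$ is identified with its unipotent lift to the simply connected cover of $[H,H]$. We begin with three lemmas.

\begin{lemma}\label{lemma:small}
Let $u, u' \in \GL(N)$ be unipotent, where $\dim N \leq 9$. Suppose that $u^{2^j}$ and $u'^{\,2^j}$ have the same number of odd Jordan blocks on $N$ for every $j \geq 0$. If $\dim N \geq 6$, suppose also that $n_u(\wedge^3 N) = n_{u'}(\wedge^3 N)$. Then $u$ and $u'$ are conjugate.
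\end{lemma}

\begin{proof}
There is at most one block of size $d > 4$. The integer $\dim N - n_{u^4}(N)$ is $0$ if there is none, and is $2, 4, 6, 8, 8$ for $d = 5, 6, 7, 8, 9$. Also $d = 9$ exactly when $n_{u^8}(N) < \dim N$. So $u$ and $u'$ have the same blocks of size greater than $4$, and we disregard these.

Let $a_d$ be the number of blocks of size $d \leq 4$. From $n_u(N)$, $n_{u^2}(N)$ and $\dim N$ we recover
$$a_1 + a_3, \qquad a_1 + 2a_2 + a_3, \qquad a_1 + 2a_2 + 3a_3 + 4a_4.$$
Hence if $u$ and $u'$ are not conjugate, their Jordan normal forms are $V_3^2 \oplus N_0$ and $V_1^2 \oplus V_4 \oplus N_0$ for some $N_0$. We have $\wedge^2 V_3 \cong V_3$ and $\wedge^2 V_4 \cong V_2 \oplus V_4$. By Lemma \ref{lemma:char2} (ii), the generating polynomials $\sum_r n_u(\wedge^r(-))t^r$ of $V_3^2$ and $V_1^2 \oplus V_4$ are $(1+t)^2(1+t^2)^2$ and $(1+t)^2(1+t^4)$. Their difference is $2t^2(1+t)^2$. The numbers of odd blocks on $\wedge^3 N$ therefore differ by $4 + 2n_u(N_0) > 0$, a contradiction.
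\end{proof}

Let $M_{27}$ be a $27$-dimensional Weyl module for the simply connected group of type $E_6$. For the subgroup of type $A_1A_5$, with natural modules $N_2$ and $N_6$, we have
\begin{equation}\label{eq:27}
M_{27} \cong (N_2 \otimes N_6) \oplus \wedge^2 N_6^*.
\end{equation}
For the subgroup of type $E_6A_2$ in $E_8$, where $N_3$ is the natural module of $A_2$, we have
\begin{equation}\label{eq:248}
\Lie(E_8) \cong \Lie(E_6) \oplus \fsl(N_3) \oplus (M_{27} \otimes N_3) \oplus (M_{27} \otimes N_3)^*.
\end{equation}

\begin{lemma}\label{lemma:E6A2}
Let $u = (u_0, u_1)$ and $u' = (u_0', u_1')$ be unipotent elements of $E_6A_2 < E_8$. If $u$ and $u'$ are conjugate in $E_8$ and similar on $M_{27} \otimes N_3$, then $u_1$ and $u_1'$ are conjugate in $\SL(N_3)$.
\end{lemma}

\begin{proof}
Suppose not. The three unipotent classes of $\SL(N_3)$ consist of elements of orders $1$, $2$ and $4$. After passing to a power and possibly interchanging $u$ and $u'$, we may assume that $u_1 = 1$ and that $u_1'$ is a root element.

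Every unipotent element is distinguished in a Levi subgroup that is unique up to conjugacy, namely the centralizer of a maximal torus of its centralizer. Let $\Psi$ and $\Psi'$ be the root systems of these Levi subgroups for $u_0$ and $u_0'$ in $E_6$. As $E_6A_1$ is a Levi subsystem of $E_8$, the corresponding root systems for $u$ and $u'$ in $E_8$ are $\Psi$ and $\Psi' + A_1$. These have the same type, since $u$ and $u'$ are conjugate.

The roots of $E_6$ orthogonal to a given root form a system of type $A_5$. Thus $\Psi = A_1 + \Psi''$, where $\Psi'' \subseteq A_5$ has the same type as $\Psi'$. Levi subsystems of $E_6$ of the same type are conjugate, and in type $A$ the distinguished unipotent elements are the regular ones. So up to conjugacy in $E_6$, we have $u_0 = (r, v)$ and $u_0' = (1, v)$ in $A_1A_5$, with $r \neq 1$.

Set $y = n_v(N_6)$ and $z = n_v(\wedge^2 N_6)$. By \eqref{eq:27} and Lemma \ref{lemma:char2} (ii), the elements $u$ and $u'$ have $3z$ and $2y + z$ odd blocks on $M_{27} \otimes N_3$. Hence $y = z$. But $y$ is even and $z$ is odd, by Lemma \ref{lemma:char2} (i).
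\end{proof}

The next lemma deals with a pair of elements of $E_8$ that the adjoint module does not separate.

\begin{lemma}\label{lemma:A4A4}
Let $G$ be of type $E_8$, and let $C_G(s)$ be of type $A_4A_4$. Let $v \in \SL_5(K)$ be unipotent with Jordan blocks of sizes $2, 2, 1$. Then $s \cdot (v,1)$ and $s \cdot (1,v)$ are not similar on $V(\varpi_1)$.
\end{lemma}

\begin{proof}
Since $p = 2$, the elements $x_\alpha(1)x_{-\alpha}(1)x_\alpha(1)$ generate a copy of $W$ in $N_G(T)$. Take $v$ to be the permutation matrix of $(12)(34)$. Then each of $(v,1)$ and $(1,v)$ is a product of the reflections in two orthogonal roots. Two weight spaces interchanged by such an involution contribute only blocks of size $2$, so we need only consider the fixed weights.

The non-zero weights of $V(\varpi_1)$ are the roots and the lattice vectors of norm $4$. The latter have multiplicity one, so each fixed vector of norm $4$ contributes one odd block. Each fixed root contributes the same number $k$ of odd blocks, because $W$ is transitive on ordered triples of pairwise orthogonal roots.

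The root lattice of $E_8$ consists of the pairs $(\xi, \eta)$ of weights of $\SL_5$ whose coordinate sums satisfy $|\eta| \equiv 2|\xi| \pmod 5$. One eigenspace of $s$ is given by $|\xi| \equiv 1 \pmod 5$. The table below lists the weights of this eigenspace up to permutation of coordinates. The first row consists of roots, and the other rows of vectors of norm $4$. The last two columns count the weights in each orbit that are fixed by $(v,1)$ and by $(1,v)$.
$$\begin{array}{ll|cc}
\xi & \eta & (v,1) & (1,v) \\ \hline
(1,0,0,0,0) & (1,1,0,0,0) & 1 \cdot 10 & 5 \cdot 2 \\
(1,0,0,0,0) & (2,0,0,0,0) & 1 \cdot 5 & 5 \cdot 1 \\
(1,0,0,0,0) & (1,1,1,0,-1) & 1 \cdot 20 & 5 \cdot 0 \\
(1,1,0,0,-1) & (1,1,0,0,0) & 2 \cdot 10 & 30 \cdot 2
\end{array}$$
On this eigenspace the two elements therefore have $10k + 45$ and $10k + 65$ odd Jordan blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
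Conjugate elements are similar on every module. For the converse, by Lemma \ref{lemma:ss} we may assume that the two elements have Jordan decompositions $su$ and $su'$, with $s \in T$. If $H = C_G(s)^\circ$ is a Levi subgroup, then Proposition \ref{prop:levi} applies. This is always the case when all simple factors of $G$ are classical.

Suppose then that $G$ is semisimple and simply connected. Each Weyl module for a direct factor of $G$ is a Weyl module for $G$. So we may assume that $G$ is simple and that $H$ is as in Table \ref{table:cases}. Note that $\Lie(G)$ is the Weyl module whose highest weight is the highest root. Note also that $u$ and $u'$ are conjugate in $G$, by Theorem \ref{thm:B}. We must show that they are conjugate in $H$.

Write $n = n_u$ and $n' = n_{u'}$. Our hypothesis is preserved when $u$ and $u'$ are replaced by their squares. So by Lemma \ref{lemma:small}, for a factor of $H$ of type $A$ with natural module $N$, it is enough to prove that $n(N) = n'(N)$, and that $n(\wedge^3 N) = n'(\wedge^3 N)$ if $\dim N \geq 6$. We denote the natural modules of the type $A$ factors of $H \cap L_0$ by $U_1, U_2, \ldots$, and we set $x_i = n(U_i)$ and $x_i' = n'(U_i)$. If $\dim U_i$ is odd, then $x_i \neq 0$, and $n(\fsl(U_i)) = x_i^2 - 1$ since $U_i \otimes U_i^* \cong \fsl(U_i) \oplus K$.

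Let $\mu_3 = \langle \omega \rangle$ be the group of cube roots of unity in $K$. The group $K^\times/\mu_3$ has no element of order $2$. When $L_0 \neq G$, we write $s = s_0s_1$ with $s_0 \in T \cap L_0$ and with $s_1 \in T$ centralizing $L_0$. When $L_0 = G$, we set $s_0 = s$.\medskip

\noindent \emph{Case 1: $L_0$ is of type $G_2$ or $F_4$.}\smallskip

\noindent In type $G_2$, the module $U_1$ is an eigenspace of $s$ on $V(\varpi_1)$. In type $F_4$, two of the eigenspaces of $s$ on $V(\varpi_4)$ are $\fsl(U_2)$ and $U_1 \otimes U_2$. They determine $x_2^2 - 1$ and $x_1x_2$, and hence $x_1$ and $x_2$.\medskip

\noindent \emph{Case 2: $L_0$ is of type $E_6$.}\smallskip

\noindent The eigenspaces of $s_0$ on $M_{27}$ are $U_1 \otimes U_2^*$, $U_2 \otimes U_3^*$ and $U_3 \otimes U_1^*$, and the eigenvalues are the three elements of $\mu_3$. The products $x_1x_2$, $x_2x_3$, $x_3x_1$ determine the $x_i$. So for the factors inside $L_0$, it is enough to show that $n$ and $n'$ agree on these three eigenspaces. This is clear if $G = L_0$.

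Let $G$ be of type $E_7$. Then $V(\varpi_7) \cong M_{27} \oplus M_{27}^* \oplus K \oplus K$ as a module for $L_0$. The element $s_1$ acts on the first two summands by scalars $c$ and $c^{-1}$. The roots outside $L$ take all the values in $c^{\pm 2}\mu_3$ on $s$, so $c^2 \notin \mu_3$. After cancelling the one-dimensional summands, the eigenspaces of $s$ with eigenvalues in $c\mu_3$ are thus the three that we need.

Let $G$ be of type $E_8$. Then $L$ lies in $E_6A_2$. Write $u = (u_0, u_1)$ and $u' = (u_0', u_1')$, and let $c_1, c_2, c_3$ be the eigenvalues of $s_1 \in \SL(N_3)$. No root outside $L$ is trivial on $s$, so $c_i \notin \mu_3$ by \eqref{eq:248}. Since $c_1c_2c_3 = 1$, it follows that
\begin{equation}\label{eq:cosets}
c_i\mu_3 \neq \mu_3 \quad \text{and} \quad c_i\mu_3 \neq c_j^{-1}\mu_3 \qquad \text{for all } i, j.
\end{equation}

We claim that $u_1$ and $u_1'$ are conjugate in the centralizer of $s_1$ in $\SL(N_3)$. If the $c_i$ are distinct, both elements are trivial. Otherwise let $c_1 = c_2$, so that the centralizer is $\GL_2(K)$. Let $N'$ be the sum of the eigenspaces of $s_1$ on $N_3$ with eigenvalues in $c_1\mu_3$. The eigenvalues $1, c_1^{3}, c_1^{-3}$ of $s$ on $\fsl(N_3)$ do not lie in $c_1\mu_3$. So by \eqref{eq:248} and \eqref{eq:cosets}, the part of $\Lie(G)$ with eigenvalues in $c_1\mu_3$ is $M_{27} \otimes N'$. If $N' = N_3$, the claim follows from Lemma \ref{lemma:E6A2}. If $\dim N' = 2$, it follows because $n(M_{27} \otimes N') = 0$ exactly when $u_1 \neq 1$.

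We may now assume that $u_1 = u_1'$. For a module $M$ of $E_6 \times \SL(N_3)$, with eigenspaces $M_c$ for $(s_0,s_1)$, set
$$\tau(M) = \sum_c n(M_c)[c] \in \Z[K^\times],$$
and define $\tau'$ in the same way using $n'$. Both are multiplicative on tensor products. We cancel $\fsl(N_3)$ from \eqref{eq:248} and keep the eigenvalues in the cosets $c_i\mu_3$. By \eqref{eq:cosets}, this gives
$$\big(\tau(M_{27}) - \tau'(M_{27})\big) \cdot \tau(N_3) = 0.$$
The first factor lies in $\Z[\mu_3]$. Choose a coset $c\mu_3$ that meets the support of $\tau(N_3)$. The part of $\tau(N_3)$ on this coset is $[c](m_0 + m_1[\omega] + m_2[\omega^2])$, with integers $m_i \geq 0$. The $m_i$ are not all equal, since otherwise $\{c_1, c_2, c_3\} = c\mu_3$ and $c^3 = 1$. Hence $m_0 + m_1[\omega] + m_2[\omega^2]$ is invertible in $\Q[\mu_3]$, and $\tau(M_{27}) = \tau'(M_{27})$, as required.\medskip

\noindent \emph{Case 3: $L_0$ is of type $E_7$.}\smallskip

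\noindent Here $\dim U_1 = 3$ and $\dim U_2 = 6$. The eigenspaces of $s_0$ on the $56$-dimensional Weyl module $M_{56}$ are $U_1 \otimes U_2$, its dual, and $\wedge^3 U_2$, and the eigenvalues are the three elements of $\mu_3$.

If $G$ is of type $E_8$, then $\Lie(G)$ is the direct sum of $\Lie(L)$, two one-dimensional $L$-modules, and two copies of $M_{56}$ on which $s_1$ acts by scalars $c$ and $c^{-1}$. Here $c \notin \mu_3$, so the cosets $\mu_3$, $c\mu_3$ and $c^{-1}\mu_3$ are distinct. Thus for both choices of $G$, the elements $u$ and $u'$ are similar on each eigenspace of $s_0$ on $M_{56}$. In particular,
$$x_1x_2 = x_1'x_2' \qquad \text{and} \qquad n(\wedge^3 U_2) = n'(\wedge^3 U_2).$$

It remains to show that $x_1 = x_1'$. If not, we may assume that $x_1 = 3$ and $x_1' = 1$, so that $x_2' = 3x_2$. The fixed space of $s$ on $\Lie(G)$ is $\Lie(H)$, which contains $\fsl(U_1) \oplus \fsl(U_2)$ with codimension at most one. By Lemma \ref{lemma:char2} (iii), the integer $n(\Lie(H))$ differs from $x_1^2 - 1 + x_2^2$ by at most $2$, and likewise for $n'$. Hence $|(8 + x_2^2) - 9x_2^2| \leq 4$. This forces $x_2 = 1$, which is impossible as $x_2$ is even.\medskip

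\noindent \emph{Case 4: $G$ is of type $E_8$ and $H$ is of type $A_8$.}\smallskip

\noindent Two of the eigenspaces of $s$ on $\Lie(G)$ are $\fsl(U_1)$ and $\wedge^3 U_1$. They determine $x_1$ and $n(\wedge^3 U_1)$.\medskip

\noindent \emph{Case 5: $G$ is of type $E_8$ and $H$ is of type $E_6A_2$.}\smallskip

\noindent By \eqref{eq:248}, two of the eigenspaces of $s$ on $\Lie(G)$ are $\Lie(E_6) \oplus \fsl(N_3)$ and $M_{27} \otimes N_3$. Write $u = (u_0, u_1)$ and $u' = (u_0', u_1')$. By Lemma \ref{lemma:E6A2} we may assume that $u_1 = u_1'$. Then $u_0$ and $u_0'$ are similar on $\Lie(E_6)$, and $n(M_{27}) = n'(M_{27})$.

For $p = 2$, the only two unipotent classes of $E_6$ with the same Jordan normal form on $\Lie(E_6)$ are $A_3A_1$ and $A_2^2A_1$. This is due to Lawther \cite{Lawther}; see also \cite[Table 4.1]{KorSt}. These classes have representatives $(r, v) \in A_1A_5$ with $r \neq 1$, where $v$ has blocks $4,1,1$ and $3,3$, respectively. By \eqref{eq:27}, they have $1$ and $3$ odd blocks on $M_{27}$. So $u_0$ and $u_0'$ are conjugate in $E_6$.\medskip

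\noindent \emph{Case 6: $G$ is of type $E_8$ and $H$ is of type $A_4A_4$.}\smallskip

\noindent Suppose that $(x_1, x_2) \neq (x_1', x_2')$. Replace $u$ and $u'$ by the last pair of powers $u^{2^j}, u'^{\,2^j}$ for which this inequality holds. Two of the eigenspaces of $s$ on $\Lie(G)$ are $\fsl(U_1) \oplus \fsl(U_2)$ and $U_1 \otimes \wedge^2 U_2$. The first determines $x_1^2 + x_2^2$, and hence the unordered pair $\{x_1, x_2\}$, since $x_i \in \{1, 3, 5\}$. Interchanging $u$ and $u'$ if necessary, we have $x_1 = x_2' > x_2 = x_1'$. The second eigenspace gives
\begin{equation}\label{eq:A4A4}
x_1 \cdot n(\wedge^2 U_2) = x_2 \cdot n'(\wedge^2 U_2).
\end{equation}

A unipotent element of $\SL_5(K)$ with exactly three odd blocks has blocks $3,1,1$ or $2,1,1,1$. In both cases it has four odd blocks on the exterior square. So if $(x_1, x_2) = (3,1)$, then \eqref{eq:A4A4} says that $3$ divides $4$. If $(x_1, x_2) = (5,3)$, it says that $20 = 30$. Therefore $(x_1, x_2) = (5,1)$.

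Thus $u = (1, v)$ and $u' = (v', 1)$, where $v$ and $v'$ each have exactly one odd block. By the choice of the power, $v^2 = v'^{\,2} = 1$. So both $v$ and $v'$ have blocks $2,2,1$, contradicting Lemma \ref{lemma:A4A4}. This finishes the last case and the proof of the theorem.
\end{proof}

\end{document}
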